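# Equality of higher-order rational terms by one induction: a short proof that CoLF is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Pfenning proved that term equality and type checking are decidable in the logical framework CoLF, where two terms are equal if they unfold to the same infinite Böhm tree. We give a simpler proof. For each pair of subterms of the input, we record which of their free variables must coincide for the two subterms to be equal. One induction shows that this table is correct. The proof also decides equality in polynomial time, whereas the original algorithm can need factorial time.

## 1. Introduction

CoLF [1] extends LF with recursive definitions whose calls take only variables as arguments. The main result of [1] is that term equality and type checking are decidable. We prove it in the following stronger form.

**Theorem 1.** *Equality of higher-order rational terms is decidable in time $O(n^4)$, where $n$ is the total size of the two terms and the definitions. The terms may be open, need not be well typed or trace-valid, and may repeat arguments in calls.*

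**Theorem 2.** *All typing judgments of CoLF are decidable.*

**Previous results.** Huet [2] decided extensional equality of total regular Böhm trees. Chen and Pfenning [1, §3.5] adapted his method to CoLF, whose terms are kept η-long, so that no η-rule is needed. Theirs is the simplest proof for CoLF that I know. It has four parts:

1. A cyclic calculus unfolds terms, stores equations as hypotheses, and matches later equations against them.
2. Proof search terminates, by a bound on the number of equations modulo renaming.
3. The calculus is sound, using a lemma that unfolding commutes with hereditary substitution.
4. The calculus is complete.

Finiteness modulo renaming also underlies the nominal treatment of rational λ-trees by Milius and Wißmann [3]. Polynomial algorithms are known for related problems: linear recursion schemes, which have no binders [4]; λ-terms with letrec, which express a proper subclass of the regular λ-trees [5]; and deterministic fresh-register automata [6].

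**What is new.** We replace the four parts by one table and one lemma. The old proof pushes renamings down from the root, so it must control all the renamed terms that arise. We pull constraints up from the leaves. A constraint mentions just two variables, both from the input, so no new term is built and termination is immediate. To my knowledge, this proof and the polynomial bound for CoLF equality are new.

Sections 2–4 prove Theorems 1 and 2 without using any result of [1] or [2]. Section 5 is a supplement that recovers the statements of [1] about its particular calculus. The old pigeonhole argument appears only there.

**Credit.** Refining equality depth by depth goes back to Moore [7]. Propagating equalities backwards is familiar from program analysis [8]. The closest idea I know is due to DeYoung, Mordido, Pfenning and Das [9], who decide parametric subtyping by saturating constraints between the parameters of each pair of type constructors.

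## 2. Terms and their equality

We use the syntax
$$t ::= x \mid f(t_1,\dots,t_m) \mid \lambda x.\,t \mid r(y_1,\dots,y_k),$$
where each operator $f$ and each recursion constant $r$ has a fixed arity. A term $r(\bar y)$ is a *call*. Its arguments are variables, not necessarily distinct.

Each of the finitely many $r$ has a definition $r(z_1,\dots,z_k)=b_r$. The parameters $z_i$ are distinct and include all free variables of the body $b_r$. The body is not itself a call. The call $r(\bar y)$ *unfolds* to $b_r[\bar y/\bar z]$. All substitutions are simultaneous and avoid capture.

The tree of $t$, cut off at depth $d$, is the finite term $\lfloor t\rfloor_d$ given by $\lfloor t\rfloor_0=\square$ and
$$\lfloor x\rfloor_{d+1}=x,\qquad \lfloor f(t_1,\dots,t_m)\rfloor_{d+1}=f(\lfloor t_1\rfloor_d,\dots,\lfloor t_m\rfloor_d),$$
$$\lfloor\lambda x.\,t\rfloor_{d+1}=\lambda x.\,\lfloor t\rfloor_d,\qquad \lfloor r(\bar y)\rfloor_{d+1}=\lfloor b_r[\bar y/\bar z]\rfloor_{d+1}.$$
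Write $s=_d t$ if $\lfloor s\rfloor_d$ and $\lfloor t\rfloor_d$ are α-equivalent. The terms are *equal*, written $s\approx t$, if $s=_d t$ for all $d$.

**CoLF terms have this form.** Keep $\lambda$ as it is, and read CoLF's applications and spines as follows.

| CoLF | $x\cdot S$ | $c\cdot S$ | $()$ | $M;S$ | $[x];S$ |
|---|---|---|---|---|---|
| here | $\mathsf{app}(x,S)$ | $c(S)$ | $\mathsf{nil}$ | $\mathsf{cons}(M,S)$ | $\mathsf{pcons}(x,S)$ |

As usual, the definitions in a signature are closed and each name is declared once. Say that $r\cdot S$ is *good* if

- $S=([y_1];\dots;[y_k])$;
- the signature contains $r:A=\lambda z_1\dots\lambda z_k.\,R$, where $R$ is a neutral term headed by a variable or constructor; and
- the erased type $A^o$ is $*\to\dots\to *$, with $k$ arrows.

This says exactly that the prepattern and contractiveness restrictions of [1] hold and that its unfolding operation is defined. The result of that operation is $R[\bar y/\bar z]$. We read a good $r\cdot S$ as the call $r(\bar y)$, with $b_r=R$.

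Unfolding a rational term meets only good calls. Our cut-offs and the approximations $\exp_{(k)}$ of [1] then exhaust the same tree, so $\approx$ is equality of Böhm trees.

Unchecked input may also contain bad calls, which should equal nothing. To arrange this, give the two sides of an equation separate copies of the signature. Read a bad call as a new constant $\mathsf{err}_L$ on the left and as another new constant $\mathsf{err}_R$ on the right.

## 3. Proof of Theorem 1

The input consists of two terms $M,N$ and the definitions, with $n$ symbols in all. Fix the names of its bound variables, and let $X$ be the set of all variable names in it. Below, $s$ and $t$ range over occurrences of subterms of the input.

A *renaming* is any map $\rho$ from $X$ to variables, not necessarily injective. We write $s\rho$ for the result of applying it to the free variables of $s$.

A *constraint* is a pair $(u,v)\in X\times X$ or the symbol $\bot$. A pair of renamings $(\rho,\sigma)$ *satisfies* $(u,v)$ if $\rho(u)=\sigma(v)$. It never satisfies $\bot$. It satisfies a set of constraints if it satisfies every member.

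**The table.** Let $C_0(s,t)=\varnothing$. Define $C_{d+1}(s,t)$ by the first row that applies.

| Row | $s$ | $t$ | $C_{d+1}(s,t)$ |
|---|---|---|---|
| 1 | $r(\bar y)$ | any | $C_{d+1}(b_r,t)$, with each $(z_i,v)$ replaced by $(y_i,v)$ |
| 2 | any | $r(\bar y)$ | $C_{d+1}(s,b_r)$, with each $(u,z_i)$ replaced by $(u,y_i)$ |
| 3 | $x$ | $y$ | $\{(x,y)\}$ |
| 4 | $f(\bar s)$ | $f(\bar t)$ | $\bigcup_i C_d(s_i,t_i)$ |
| 5 | $\lambda x.\,s'$ | $\lambda y.\,t'$ | $C_d(s',t')$, with $(x,y)$ deleted and every other pair $(x,v)$ or $(u,y)$ replaced by $\bot$ |
| 6 | any | any | $\{\bot\}$ |

In rows 1 and 2, the $z_i$ are the parameters of $r$. These rows lower the number of calls among the two terms $s,t$, because a body is not a call. So the definition is well founded.

**Lemma 3.** *For all $d,s,t$ and all renamings $\rho,\sigma$,*
$$s\rho =_d t\sigma \quad\Longleftrightarrow\quad (\rho,\sigma)\text{ satisfies }C_d(s,t).$$

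*Proof.* Use induction on the depth, and within it on the number of calls among $s,t$. At depth $0$ both sides hold. At depth $d+1$, consider the row that applies.

*Rows 1 and 2.* In row 1, let $\theta$ send each $z_i$ to $y_i$ and fix the rest of $X$. The call $s\rho$ unfolds to $b_r(\rho\circ\theta)$. By induction, $s\rho=_{d+1}t\sigma$ holds iff $(\rho\circ\theta,\sigma)$ satisfies $C_{d+1}(b_r,t)$. Now $(\rho\circ\theta,\sigma)$ satisfies $(u,v)$ iff $(\rho,\sigma)$ satisfies $(\theta(u),v)$, which is the replacement in row 1. Row 2 is symmetric.

*Row 3.* Both sides say that $\rho(x)=\sigma(y)$.

*Row 4.* The left side says that $s_i\rho=_d t_i\sigma$ for every $i$. Apply the induction hypothesis.

*Row 5.* Choose a variable $w\notin\rho(X)\cup\sigma(X)$, and put $\rho'=\rho[x\mapsto w]$ and $\sigma'=\sigma[y\mapsto w]$. Up to α-equivalence,
$$s\rho=\lambda w.\,s'\rho',\qquad t\sigma=\lambda w.\,t'\sigma'.$$
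So the left side says that $s'\rho'=_d t'\sigma'$. By induction, this holds iff $(\rho',\sigma')$ satisfies $C_d(s',t')$. By the choice of $w$, the pair $(\rho',\sigma')$

- satisfies $(x,y)$;
- fails every other constraint of the form $(x,v)$ or $(u,y)$;
- satisfies any remaining constraint iff $(\rho,\sigma)$ does.

These are the three cases of row 5.

*Row 6.* Neither term is a call, and their roots differ in kind or in operator. Renaming does not change this, so both sides are false. ∎

*Proof of Theorem 1.* The table $C_{d+1}$ is obtained from $C_d$ by a fixed monotone operation, and $C_0$ is empty. Hence $C_0\subseteq C_1\subseteq\cdots$ cell by cell. There are at most $n^2$ cells, each with at most $n^2+1$ constraints. So $C_{D+1}=C_D$ for some $D\le n^2(n^2+1)$, and all later tables are the same. Lemma 3, with $\rho$ and $\sigma$ the identity, gives
$$M\approx N\quad\Longleftrightarrow\quad\text{every member of }C_D(M,N)\text{ has the form }(u,u).$$
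This decides equality in polynomial time.

For the bound $O(n^4)$, note that each entry is either supplied by row 3 or 6 or produced from a single other entry. So $C_D$ can be computed by graph search on the entries. A cell consults either one cell (rows 1 and 2) or cells formed from its children (rows 4 and 5). An occurrence has at most one parent, so there are $O(n^2)$ consultations in all. Each contributes $O(n^2)$ edges. ∎

**Example.** Let $r(a)=\lambda x.\,f(a,r(x))$ and $q(b,c)=\lambda y.\,f(b,q(y,b))$. The first arguments of $f$ put $(a,b)$ in the cell of the two bodies. The recursive calls turn this into $(x,y)$, which row 5 deletes. Nothing else arises, so $r(u)\approx q(v,w)$ iff $u=v$. If the second recursive call were $q(b,y)$, we would get $(x,b)$ instead, and row 5 would give $\bot$.

## 4. Proof of Theorem 2

Given Theorem 1, this is the standard argument for canonical LF [10], as in [1].

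The typing rules [1, Appendix F] are syntax directed. The inputs of each premise are determined by the inputs of the conclusion and the outputs of earlier premises.

Every recursive typing premise concerns a proper part of the signature, context, kind, type, term or spine being checked, with three exceptions. These are the initial step from $\Sigma\ \mathsf{sig}$ to $\vdash_\Sigma\Sigma\ \mathsf{sig}$ and the switches from checking to synthesis for atomic types and for neutral terms. None of the three can directly follow another. A recursion constant is typed by looking up its declared type. Its body is checked once, as part of the signature, and deferring that check changes only the order of the work. So the recursion is finite.

It remains to decide the side conditions.

- *Lookups, the prepattern condition and contractiveness* are finite syntactic tests.
- *Hereditary substitution* terminates, with a result or with failure. Substitution at simple type $\tau$ recurses on subterms and calls spine application at $\tau$. Spine application calls either operation only at smaller simple types.
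- *Guardedness* [1, Appendix B.2] is decidable. Each step descends into a term or enters the body of a recursion constant not yet visited on that branch.
- *Type equality* descends through the two types to equalities of spines. These are decided by Section 3, which needs no typing assumption and so applies even before the definitions have been checked. ∎

## 5. Supplement: the original calculus

In [1], equality is implemented by a judgment $\Delta;\Theta\vdash e=e'$. Here $e,e'$ are two terms or two spines, $\Theta$ contains their free variables, and $\Delta$ is a finite list of hypotheses. Read from conclusion to premises, its rules [1, Fig. 4] are as follows.

- **Closing.** Accept an equation between neutral terms if it is the image of a hypothesis $(\Theta'\vdash R=R')\in\Delta$ under a renaming $\Theta'\to\Theta$.
- **Unfolding.** If both sides are neutral and one is a call, take the leftmost side that is a call. Provided it is good, add the equation to $\Delta$ and unfold that side.
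- **Decomposition.** Remove equal variable or constructor heads, or remove a common $\lambda x$ and add $x$ to $\Theta$, or compare spines componentwise.

The next proposition contains Theorems 1–3 of [1]. Part (ii) also shows that the typing judgments are the same whether equality means $\approx$ or derivability. So our Theorem 2 gives Theorem 5 of [1] exactly as stated there.

**Proposition 4.**

(i) *The judgment $\Delta;\Theta\vdash e=e'$ is decidable, for arbitrary $\Delta$.*

(ii) *The judgment $\cdot\,;\Theta\vdash e=e'$ is derivable iff $e\approx e'$.*

*Proof.* Call unfolding and decomposition *steps*. Two facts can be read off the definition of $\lfloor\cdot\rfloor_d$.

(a) At most one step applies to an equation, and its premises are determined up to the name of a fresh variable. If $e\approx e'$, some step applies. Indeed, neither side is then a bad call, a neutral term cannot face an abstraction, and two sides that are not calls have matching roots and heads.

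(b) The conclusion of an unfolding satisfies $=_d$ iff its premise does. The conclusion of a decomposition satisfies $=_{d+1}$ iff all its premises satisfy $=_d$.

*Soundness.* Fix a derivation from the empty $\Delta$. We show that every equation in it satisfies $=_d$, by induction on $d$ and then on the number of its sides that are calls. Depth $0$ is trivial. For conclusions of steps, use (b). An equation accepted by closing is a renaming of the conclusion of an unfolding with the same number of calls, which we have just treated. Renaming preserves $=_d$ by Lemma 3, since $(\rho,\rho)$ satisfies every constraint $(u,u)$.

*Decidability.* Search for a derivation as follows: close if possible, otherwise take the step if there is one, and otherwise fail. Closing is a finite test. By (a), this search finds a derivation whenever one exists.

It terminates by the pigeonhole argument of [1, 2]. Decomposition shrinks equations, so an infinite branch would contain infinitely many unfoldings. Each equation has the form $s\rho=t\sigma$, with $s,t$ terms or spines occurring in the input. Two of these unfoldings would have the same $s,t$ and the same pattern of coincidences among the values of $\rho$ and $\sigma$ on their free variables. The later equation would then be a renaming of the earlier one, and would have been closed. By König's lemma, the search is finite.

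*Completeness.* If $e\approx e'$, then by (b) every equation reached satisfies $\approx$. By (a), the search never fails. ∎

Finally, the bound of Theorem 1 cannot be obtained by searching for derivations in this calculus.

**Proposition 5.** *There are equal CoLF terms, with input size $O(k)$, for which every derivation from the empty $\Delta$ contains at least $k!$ distinct equations.*

*Proof.* For a permutation $g\in S_k$, write $\bar x g=(x_{g(1)},\dots,x_{g(k)})$. Let $\pi,\tau$ generate $S_k$, let $c$ be a binary coinductive constructor, and define
$$r(\bar x)=c\bigl(r(\bar x\pi),\,r(\bar x\tau)\bigr),\qquad q(\bar x)=c\bigl(q(\bar x),\,q(\bar x)\bigr).$$
Both $r(\bar x)$ and $q(\bar x)$ unfold to the full binary tree of $c$'s.

In a derivation of $r(\bar x)=q(\bar x)$, every hypothesis has right side $q(\bar x)$, and so does every equation that is closed. Closing therefore uses the identity on $\bar x$, and accepts only a literal repeat of an equation already unfolded. Hence the set of equations in the derivation is closed under taking premises of steps. It follows that it contains $r(\bar x g)=q(\bar x)$ for every $g\in S_k$. ∎
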